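\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}
\title[The Brudnyi--Kalton conjecture]{The Brudnyi--Kalton Conjecture\\ on Whitney Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far from the polynomials of degree less than $m$ a function on a convex body in $\R^n$ can be if its differences of order $m$ are bounded by one. We prove that the worst case has order $n^{m/2-1}\log(n+1)$, both for symmetric and for arbitrary bodies, as Brudnyi and Kalton conjectured. For Euclidean balls and cubes we show that the order is $n^{(m-3)/2}$, up to logarithmic factors, when $m\geq4$.
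\end{abstract}

\maketitle

\section{The constants in question}

Let $K\subset\R^n$ be a convex body and let $\Pol_k$ denote the polynomials of degree at most $k$. For $m\geq2$ and a continuous $f:K\to\R$ put
$$
\Delta^m_hf(x)=\sum_{i=0}^m(-1)^{m-i}\binom mi f(x+ih),
$$
$$
\omega_m(f)=\sup_{x,\,x+mh\in K}|\Delta_h^mf(x)|,\qquad
E_m(f)=\inf_{P\in\Pol_{m-1}}\sup_K|f-P|.
$$
Clearly $\omega_m(f)\leq2^mE_m(f)$. The converse inequality is due to Whitney \cite{whitney} on intervals and to Brudnyi \cite{brudnyi} on convex bodies, with a constant depending only on $m$ and $n$.

\begin{definition}
The Whitney constant $w_m(K)$ is the least $w$ such that $E_m(f)\leq w\,\omega_m(f)$ for every continuous $f$ on $K$. We write $w_m(n)$ for its supremum over all convex bodies in $\R^n$, and $w_m^{\sym}(n)$ for its supremum over the centrally symmetric ones. If $K$ is the unit ball of a normed space $X$, we also write $w_m(X)$.
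\end{definition}

Brudnyi and Kalton \cite{bk} investigated the dependence on the dimension and tied it to twisted sums of Banach spaces. They showed that
\begin{equation}\label{eq:w2}
w_2(n)\leq\tfrac12\log_2n+\tfrac54
\end{equation}
and that $w_3(\ell_2^n)$ has order $\log(n+1)$. They conjectured that, for each $m\geq2$, both $w_m(n)$ and $w_m^{\sym}(n)$ have order $n^{m/2-1}\log(n+1)$. Their paper settles $m=2$ and proves the upper estimate for symmetric bodies. For $m\geq3$ its lower estimate is $c\sqrt n$, whatever the value of $m$, and we know of no later improvement. We prove the conjecture.

\begin{theorem}\label{th:main}
For every $m\geq2$ there are $c,C>0$ such that, for all $n$,
$$
c\,n^{m/2-1}\log(n+1)\leq w_m^{\sym}(n)\leq w_m(n)\leq C\,n^{m/2-1}\log(n+1).
$$
\end{theorem}

For the Euclidean ball the upper estimate in \cite{bk} is $Cn^{(m-3)/2}\log(n+1)$. It turns out that the exponent is right and that the logarithm, which is needed for $m=3$, can be dropped afterwards.

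\begin{theorem}\label{th:ball}
For every $m\geq4$ there are $c,C>0$ such that, for all $n\geq2$,
$$
c\Big(\frac n{\log n}\Big)^{(m-3)/2}\leq w_m(\ell_2^n)\leq C\,n^{(m-3)/2}.
$$
If $2\leq p\leq\infty$, then $w_m(\ell_p^n)$ obeys the same lower estimate and is at most $Cn^{(m-3)/2}\log^2n$.
\end{theorem}

The upper estimate for the ball draws on the work of Cabello S\'anchez and Garc\'ia \cite{cg} on operators that lift to twisted Hilbert spaces. They pass from quasilinear maps to centralizers, which are nearly linear after composition with a fixed summable operator. They also pass from centralizers on $\ell_1$ to scalar functions by adding the coordinates. Section~\ref{sec:lower} is similar in that we use a centralizer on $\ell_1$, raising its coordinates to a power before adding them. In Section~\ref{sec:ball} the same passage, with the trace class in place of $\ell_1$, gives the upper estimate for the ball.

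Scalars are real and $|\cdot|$ is the Euclidean norm, except that in Section~\ref{sec:lower} the modulus of a sequence is taken coordinatewise. We fix $m$ and put $k=m-1$. The letters $c,C$ stand for positive constants depending only on $m$. Since $w_m(K)\geq2^{-m}$, lower estimates need only be proved for large $n$. Brudnyi's theorem will be used in the following form.

\begin{itemize}
\item[(W)] If $\omega_m(f)\leq1$ and $D\subset K$ is a compact convex set of dimension at most $m$, then there is $P\in\Pol_k$ with $|f-P|\leq C$ on $D$.
\end{itemize}

\section{Going up one degree}

We first dispose of the symmetry hypothesis in the upper estimate. The point is that John's theorem should be applied in one more dimension.

\begin{lemma}\label{lem:john}
For every convex body $K\subset\R^n$ there are finitely many points $u_j\in K$ and affine functions $\lambda_j$ such that, for $x\in K$,
$$
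\sum_j\lambda_j(x)=1,\qquad\sum_j\lambda_j(x)u_j=x,\qquad\sum_j|\lambda_j(x)|\leq\sqrt{n+1}.
$$
\end{lemma}

\begin{proof}
Put $\hat x=(x,1)\in\R^{n+1}$ and let $\hat K$ be the convex hull of the points $\pm\hat x$, $x\in K$. Give $\R^{n+1}$ the inner product whose unit ball is the ellipsoid of least volume containing $\hat K$. Contact points are extreme points of $\hat K$. So John's theorem (see \cite{ball}) provides $u_j\in K$ and $c_j>0$ with $\sum_jc_j=n+1$ and $z=\sum_jc_j\langle z,\hat u_j\rangle\hat u_j$ for all $z$. Take $\lambda_j(x)=c_j\langle\hat x,\hat u_j\rangle$. The two identities follow by taking $z=\hat x$. The inequality follows from Cauchy--Schwarz, because $\sum_jc_j\langle\hat x,\hat u_j\rangle^2=\langle\hat x,\hat x\rangle\leq1$.
\end{proof}

\begin{proposition}\label{prop:up}
If $m\geq3$, then every convex body $K\subset\R^n$ satisfies
$$
w_m(K)\leq C\sqrt n\,\big(w_{m-1}(K)+w_2(K)\big).
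$$
\end{proposition}

\begin{proof}
We use a discrete version of the classical first polar of a polynomial. Choose $\alpha_0,\dots,\alpha_k$ so that $p(0)+p'(0)/k=\sum_i\alpha_ip(i/k)$ for every polynomial $p$ of one variable and degree at most $k$. For $u,x\in K$ define
$$
Df(u,x)=\sum_{i=0}^k\alpha_if\Big(x+\frac ik(u-x)\Big).
$$
As $\sum_i\alpha_i=1$, we have $Df(x,x)=f(x)$. If $P\in\Pol_k$, then
$$
DP(u,x)=P(x)+\tfrac1k\langle\nabla P(x),u-x\rangle.
$$
This is affine in $u$. It has degree at most $k-1$ in $x$, since the terms of degree $k$ cancel by Euler's identity.

Suppose $\omega_m(f)\leq1$. When one variable of $Df$ is fixed and the other moves along a segment, only the values of $f$ on a triangle are involved. On that triangle (W) allows us to replace $f$ by a polynomial at bounded cost. Hence
$$
\omega_2\big(Df(\cdot,x)\big)\leq C,\qquad\omega_{m-1}\big(Df(u,\cdot)\big)\leq C\qquad(u,x\in K).
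$$
Take $u_j,\lambda_j$ from Lemma~\ref{lem:john}. The function $Df(\cdot,x)$ is within $Cw_2(K)$ of an affine function, and $g\mapsto\sum_j\lambda_j\,g(u_j)$ fixes affine functions. Evaluating at $x$ gives
$$
\Big|f(x)-\sum_j\lambda_j(x)Df(u_j,x)\Big|\leq C\big(1+\sqrt{n+1}\big)w_2(K).
$$
Also, each $Df(u_j,\cdot)$ is within $Cw_{m-1}(K)$ of some $Q_j\in\Pol_{k-1}$. So the polynomial $\sum_j\lambda_jQ_j\in\Pol_k$ approximates $f$ as required.
\end{proof}

By induction, $w_m(K)\leq Cn^{m/2-1}w_2(K)$ for every convex body. Together with (\ref{eq:w2}), this is the upper estimate in Theorem~\ref{th:main}.

\section{A centralizer on $\ell_1$ and the worst body}\label{sec:lower}

Keeping a function away from the polynomials is easy if its values can be prescribed at sufficiently many points.

\begin{lemma}\label{lem:signs}
Given $\xi_1,\dots,\xi_N\in K$ with $N>\dim\Pol_k$, there are signs $\e_j$ such that $E_m(f)\geq\min_j\e_jf(\xi_j)$ for every continuous $f$.
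\end{lemma}

\begin{proof}
There is $\mu\in\R^N$ with $\|\mu\|_1=1$ and $\sum_j\mu_jP(\xi_j)=0$ for all $P\in\Pol_k$. Choose $\e_j$ with $\e_j\mu_j=|\mu_j|$. Then
$\min_j\e_jf(\xi_j)\leq\sum_j\mu_j(f-P)(\xi_j)\leq\sup_K|f-P|$.
\end{proof}

The difficulty is to do this while keeping $\omega_m(f)$ small. Our tool is one of the maps of Kalton and Peck \cite{kp}. Let $q$ be large and define $\chi:[0,\infty)\to[0,1]$ by
$$
\chi(s)=\begin{cases}
0&\text{if }s\leq q^{-3/2},\\
2\log(q^{3/2}s)/\log q&\text{if }q^{-3/2}\leq s\leq q^{-1},\\
1&\text{if }s\geq q^{-1}.
\end{cases}
$$
For $a\in\R^N$ put $\Theta(a)=a\,\chi(|a|)$, all operations being coordinatewise. On the unit sphere of $\ell_1^N$ this is a Kalton--Peck centralizer. The homogeneous extension will not be needed. One has
\begin{equation}\label{eq:theta}
\|a-\Theta(a)\|_\infty\leq q^{-1},\qquad\|\Theta(a)\|_1\leq q^{3/2}\|a\|_2^2.
\end{equation}
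Moreover, $\Theta$ is close to a multiplication operator on each order interval:
\begin{equation}\label{eq:order}
|a|\leq M\quad\Longrightarrow\quad\|\Theta(a)-\chi(M)a\|_1\leq\frac{\|M\|_1}{\log q}.
\end{equation}
Indeed, if $0<s\leq s'$, then
$$
s\,|\chi(s)-\chi(s')|\leq\frac{2s\log(s'/s)}{\log q}\leq\frac{2s'}{e\log q}.
$$

We shall push $\Theta$ down to a quotient of $\ell_1^N$ of much smaller dimension. The quotient map has two parts. One comes from the polynomial designs of Nisan and Wigderson \cite{nw}, turned into almost orthogonal vectors as in DeVore \cite{devore}. The other comes from the following theorem of Garnaev and Gluskin \cite{gg}, which sharpens one of Kashin: if $d<N$, there is a linear map $V:\R^N\to\R^d$ such that
\begin{equation}\label{eq:gg}
\|b\|_2^2\leq C_0\,\frac{\log(eN/d)}d\,\|b\|_1^2\qquad(b\in\ker V),
\end{equation}
where $C_0$ is absolute.

\begin{lemma}\label{lem:body}
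Let $q>2k$ be a prime and $N=q^{2k+1}$. There are a symmetric polytope $K\subset\R^{2q^2}$, points $\xi_1,\dots,\xi_N\in K$, a linear map $t:\R^{2q^2}\to\R^N$ and a continuous map $R:K\to\R^N$ with the following properties.
\begin{itemize}
\item[(a)] $t_j(\xi_j)=1$ and $R(\xi_j)=e_j$ for every $j$.
\item[(b)] $\|t(x)-R(x)\|_\infty\leq(2k+1)/q$ for $x\in K$.
\item[(c)] For $x,y\in K$ and $0\leq\lambda\leq1$,
$$
\big\|R\big((1-\lambda)x+\lambda y\big)-(1-\lambda)R(x)-\lambda R(y)\big\|_1\leq C/\log q.
$$
\end{itemize}
\end{lemma}

\begin{proof}
There are $N$ polynomials of degree at most $2k$ over the field $\mathbb F_q$. Let $u_j\in\R^{q^2}$ be $q^{-1/2}$ times the indicator of the graph of the $j$-th one. Two different graphs meet in at most $2k$ points, so
$$
\langle u_j,u_j\rangle=1,\qquad0\leq\langle u_i,u_j\rangle\leq2k/q<1\quad(i\neq j).
$$
Take $V$ as in (\ref{eq:gg}) with $d=q^2$. Put $\xi_j=(u_j,Ve_j)$, let $A$ be the linear map sending $e_j$ to $\xi_j$, and let $K$ be the convex hull of the points $\pm\xi_j$. Define $t_j(x',x'')=\langle u_j,x'\rangle$. Then
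\begin{equation}\label{eq:gram}
\|t(Aa)-a\|_\infty\leq\frac{2k}q\|a\|_1\qquad(a\in\R^N).
\end{equation}

The points $\pm\xi_j$ are exposed by $\pm t_j$, so they are the vertices of $K$. Triangulate $K$ without adding vertices. Let $a:K\to\R^N$ be affine on each simplex, with $a(\pm\xi_j)=\pm e_j$. This map is continuous and satisfies $Aa(x)=x$ and $\|a(x)\|_1\leq1$. Set $R(x)=\Theta(a(x))$. Property (a) is clear, and (b) follows from (\ref{eq:theta}) and (\ref{eq:gram}).

To check (c), write $z=(1-\lambda)x+\lambda y$ and
$$
b=a(z)-(1-\lambda)a(x)-\lambda a(y),\qquad M=|a(x)|+|a(y)|+|a(z)|.
$$
The four vectors $a(x),a(y),a(z),b$ are dominated by $M$, and $\|M\|_1\leq3$. The expression
$$
\Theta(a(z))-(1-\lambda)\Theta(a(x))-\lambda\Theta(a(y))-\Theta(b)
$$
vanishes if $\Theta$ is replaced by multiplication by $\chi(M)$. By (\ref{eq:order}), its norm in $\ell_1^N$ is at most $9/\log q$. Finally, $b\in\ker A\subset\ker V$ and $\|b\|_1\leq2$. So (\ref{eq:theta}) and (\ref{eq:gg}) give
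$$
\|\Theta(b)\|_1\leq q^{3/2}\|b\|_2^2\leq Cq^{-1/2}\log q\leq C/\log q.\qedhere
$$
\end{proof}

Thus $t-R$ is small in $\ell_\infty^N$, and its deviation from being affine is small in $\ell_1^N$. These are the two estimates needed to control the sum of the $k$-th powers of its coordinates.

\begin{proposition}\label{prop:low}
If $q>3^k$, the polytope of Lemma~\ref{lem:body} satisfies
$$
w_m(K)\geq c\,q^{m-2}\log q.
$$
\end{proposition}

\begin{proof}
On $\R^{2q^2}$ one has $\dim\Pol_k\leq(2q^2+1)^k<N$. Take the signs of Lemma~\ref{lem:signs}, put $\Phi=t-R$ and define
$$
f(x)=\sum_{j=1}^N\e_j\big(t_j(x)^k-\Phi_j(x)^k\big).
$$
At $x=\xi_i$ we have $\Phi_j=t_j$ for $j\neq i$, while $t_i=1$ and $\Phi_i=0$. Hence $f(\xi_i)=\e_i$ and $E_m(f)\geq1$.

Now suppose the points $x_i=x+ih$, $0\leq i\leq m$, lie in $K$. Put
$$
v_i=\Big(1-\frac im\Big)\Phi(x_0)+\frac im\Phi(x_m),\qquad\delta=\frac{2k+1}q.
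$$
By (b), all coordinates of $\Phi(x_i)$ and $v_i$ lie in $[-\delta,\delta]$. By (c) and the linearity of $t$, we have $\|\Phi(x_i)-v_i\|_1\leq C/\log q$. The function $s\mapsto s^k$ has Lipschitz constant $k\delta^{k-1}$ on $[-\delta,\delta]$. Therefore
$$
\Big|f(x_i)-\sum_j\e_j\big(t_j(x_i)^k-v_i(j)^k\big)\Big|\leq k\delta^{k-1}\|\Phi(x_i)-v_i\|_1\leq\frac C{q^{k-1}\log q}.
$$
The sum on the left is a polynomial in $i$ of degree at most $k<m$, so its $m$-th difference is zero. It follows that $\omega_m(f)\leq C/(q^{k-1}\log q)$, and $k-1=m-2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
For large $n$, Bertrand's postulate gives a prime $q>3^k$ with $2q^2\leq n\leq8q^2$. The polytope $K$ is a symmetric body in its linear span, whose dimension is at most $n$. Its product with a suitable cube is a symmetric body in $\R^n$. The Whitney constant of the product is at least $w_m(K)$, as functions of the first factor show. Hence
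$w_m^{\sym}(n)\geq cq^{m-2}\log q\geq cn^{m/2-1}\log(n+1)$.
\end{proof}

\section{Euclidean balls and the trace class}\label{sec:ball}

A simpler version of the preceding construction works on round bodies. Here plain truncation replaces the centralizer.

\begin{proposition}\label{prop:round}
Let $m\geq4$ and $n\geq2$. If the convex body $K$ contains $n^{-1/2}[-1,1]^n$ and is contained in the Euclidean unit ball, then
$$
w_m(K)\geq c\,(n/\log n)^{(m-3)/2}.
$$
\end{proposition}

\begin{proof}
Put $N=\dim\Pol_k+1$, $s=\lfloor n/(4\log2N)\rfloor$ and $\tau=2/\sqrt s$. Then $s$ has order $n/\log n$, and we may assume that $n$ is large and $\tau\leq1/2$. Choose $\xi_1,\dots,\xi_N$ independently and uniformly in $\{\pm n^{-1/2}\}^n$. We claim that, with positive probability,
\begin{itemize}
\item[(i)] $|\langle\xi_i,\xi_j\rangle|\leq\tau$ whenever $i\neq j$;
\item[(ii)] $|\sum_{j\in S}\pm\xi_j|\leq2\sqrt s$ for every set $S$ of $s$ indices and all signs.
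\end{itemize}
These are the usual estimates for random sign matrices. By Hoeffding's inequality, (i) fails with probability at most $N^2e^{-n\tau^2/2}\leq N^2(2N)^{-8}$. A sum $Z$ of $s$ independent signs satisfies $\E\exp(Z^2/4s)\leq\sqrt2$. So each instance of (ii) fails with probability at most $2^{n/2}e^{-n}\leq e^{-n/2}$, and there are at most $(2N)^s\leq e^{n/4}$ instances. This proves the claim.

Fix such vectors and take the signs of Lemma~\ref{lem:signs}. Let $[r]$ be the point of $[-\tau,\tau]$ nearest to $r$, and define
$$
f(x)=\sum_j\e_j\big(\langle x,\xi_j\rangle^k-[\langle x,\xi_j\rangle]^k\big).
$$
By (i), $f(\xi_i)=\e_i(1-\tau^k)$, so $E_m(f)\geq1/2$.

Since $s\tau=2\sqrt s$, property (ii) shows that for each $x\in K$ fewer than $s$ indices satisfy $|\langle x,\xi_j\rangle|>\tau$. Apply this to the two endpoints of a segment in $K$. All but at most $2s$ summands of $f$ vanish on the whole segment. Each remaining summand is within $\tau^k$ of a polynomial of degree $k$. Thus $\omega_m(f)\leq2^{m+1}s\tau^k\leq Cs^{-(m-3)/2}$.
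\end{proof}

For $2\leq p\leq\infty$, the unit ball of $\ell_p^n$ multiplied by $n^{1/p-1/2}$ satisfies the hypothesis. This proves the lower estimates in Theorem~\ref{th:ball}. For the upper ones we polarize, as in \cite{bk}. Let $X$ be an $n$-dimensional normed space.

\begin{definition}
A continuous function $F:X^j\to\R$ is quasi-multilinear if it is homogeneous in each variable and satisfies
$$
|F(x+y,x_2,\dots,x_j)-F(x,x_2,\dots,x_j)-F(y,x_2,\dots,x_j)|\leq(\|x\|+\|y\|)\prod_{i=2}^j\|x_i\|,
$$
together with the corresponding estimates in the other variables. Let $W_j(X)$ be the supremum, over all such $F$, of the distance from $F$ to the $j$-linear forms, measured uniformly on $j$-tuples of unit vectors.
\end{definition}

Homogeneity refers to all real scalars, so $F$ is odd in each variable.

\begin{lemma}\label{lem:polar}
$w_m(X)\leq C\big(1+W_1(X)+\dots+W_k(X)\big)$.
\end{lemma}

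\begin{proof}
Assume $\omega_m(f)\leq1$. Choose numbers $\alpha_{ji}$ so that the $j$-th coefficient of every polynomial $p$ of one variable and degree at most $k$ is $\sum_{i=0}^k\alpha_{ji}p(i/k)$. For $1\leq j\leq k$ put $f_j(x)=\sum_i\alpha_{ji}f(ix/k)$. For unit vectors $x_1,\dots,x_j$ let
$$
F_j(x_1,\dots,x_j)=\frac{j^j}{2^jj!}\sum_{\e_i=\pm1}\e_1\cdots\e_j\,f_j\Big(\frac1j\sum_i\e_ix_i\Big).
$$
This is odd in each variable. Extend it to $X^j$ by homogeneity.

Let $Y\subset X$ be a subspace of dimension at most $m$. By (W), $f$ is within $C$ of some $P\in\Pol_k$ on the ball of $Y$. There $f_j$ is within $C$ of the $j$-homogeneous part of $P$. If $\check P_j$ is the symmetric $j$-linear form of that part, the polarization formula gives
$$
|F_j(x_1,\dots,x_j)-\check P_j(x_1,\dots,x_j)|\leq C\prod_i\|x_i\|\qquad(x_i\in Y).
$$
Each inequality in the definition involves $j+1\leq m$ vectors, so a fixed multiple of $F_j$ is quasi-multilinear. Taking for $Y$ a line, we also get $|f(x)-f(0)-\sum_jF_j(x,\dots,x)|\leq C$ on the ball. Now replace each $F_j$ by a nearest $j$-linear form.
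\end{proof}

We estimate $W_j(X)$ by duality. Let $L$ be a $j$-linear form nearest to $F$, at distance $\delta>0$. Consider the tensors $x_1\otimes\dots\otimes x_j$ of unit vectors at which $F-L=\delta$. Their convex hull contains $0$, for otherwise a separating form would improve $L$. By Carath\'eodory's theorem there is a random $j$-tuple of unit vectors, taking at most $n^j+1$ values, with
\begin{equation}\label{eq:dual}
\E\,x_1\otimes\dots\otimes x_j=0,\qquad\E F(x_1,\dots,x_j)=\delta.
\end{equation}
If a homogeneous function $\phi$ satisfies $|\phi(x+y)-\phi(x)-\phi(y)|\leq Q(\|x\|+\|y\|)$, then repeated halving gives the familiar bound
\begin{equation}\label{eq:log}
\Big|\phi\Big(\sum_{l\leq M}z_l\Big)-\sum_{l\leq M}\phi(z_l)\Big|\leq Q\lceil\log_2M\rceil\sum_{l\leq M}\|z_l\|.
\end{equation}
In particular, (\ref{eq:dual}) and (\ref{eq:log}) show that $W_1(X)\leq\lceil\log_2(n+1)\rceil$.

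The next step merges two variables into a single operator variable. For Hilbert spaces it is a Gaussian form of the passage from quasilinear maps to centralizers on Schatten classes, and then to their traces. That passage is due to Cabello S\'anchez \cite{rmi}, and its first half is the basis of \cite[Proposition 1]{cg}.

Let $T$ be the Gaussian type $2$ constant of $X$, and let $\|\cdot\|_\pi$ be the projective norm on $X\otimes X$. For each tensor $\beta$ fix a representation
$$
\beta=\sum_ia_i\otimes b_i,\qquad\sum_i\|a_i\|^2=\sum_i\|b_i\|^2=\|\beta\|_\pi.
$$
We use one term for tensors of rank one, and proportional representations for proportional tensors. With independent standard Gaussian variables $\zeta_i$, put $G_\beta=\sum_i\zeta_ia_i$ and $G_\beta'=\sum_i\zeta_ib_i$. Then $\E\,G_\beta\otimes G'_\beta=\beta$, and both $\E\|G_\beta\|^2$ and $\E\|G_\beta'\|^2$ are at most $T^2\|\beta\|_\pi$.

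\begin{lemma}\label{lem:trace}
Let $B:X^2\to\R$ be quasi-multilinear and put $\Psi(\beta)=\E B(G_\beta,G_\beta')$. Then $\Psi$ is homogeneous, $\Psi(a\otimes b)=B(a,b)$, and
$$
|\Psi(\beta_1+\beta_2)-\Psi(\beta_1)-\Psi(\beta_2)|\leq24T^2\big(\|\beta_1\|_\pi+\|\beta_2\|_\pi\big).
$$
\end{lemma}

\begin{proof}
Only the inequality needs proof. Let $\beta_3=-\beta_1-\beta_2$ and take independent copies $(G_i,G_i')$ of the three Gaussian pairs. The vectors $G=\sum_iG_i$ and $G'=\sum_iG_i'$ are jointly Gaussian, and $\E\,G\otimes G'=0$. Hence they are independent. Since $B$ is odd in each variable, $\E B(G,G')=0$. For the same reason $\E B(G_i,G'_l)=0$ when $i\neq l$. Expanding one variable after the other, we get
$$
\Big|B(G,G')-\sum_{i,l}B(G_i,G_l')\Big|\leq4\sum_i\|G_i\|\sum_l\|G_l'\|.
$$
Take expectations:
$$
\Big|\sum_i\Psi(\beta_i)\Big|\leq4T^2\Big(\sum_i\|\beta_i\|_\pi^{1/2}\Big)^2\leq12T^2\sum_i\|\beta_i\|_\pi\leq24T^2\big(\|\beta_1\|_\pi+\|\beta_2\|_\pi\big).\qedhere
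$$
\end{proof}

Applying (\ref{eq:log}) to $\Psi$ and to the tensors in (\ref{eq:dual}), we obtain
\begin{equation}\label{eq:W2}
W_2(X)\leq24T^2\lceil\log_2(n^2+1)\rceil.
\end{equation}
This recovers the type $2$ estimate for $w_3$ of Brudnyi and Kalton. For $X=\ell_p^n$ with $2\leq p\leq\infty$ one has $T^2\leq C\log n$, so $w_3(\ell_p^n)\leq C\log^2n$ by Lemma~\ref{lem:polar}. Proposition~\ref{prop:up} and (\ref{eq:w2}) then give the last assertion of Theorem~\ref{th:ball}.

For the Euclidean ball this argument leaves one logarithm, which comes from paying the same price at each halving in (\ref{eq:log}). We remove it by letting the remaining variables grow along with the sum. The prices then increase geometrically until the sum has $n$ terms, and decrease geometrically afterwards.

\begin{proposition}\label{prop:hilbert}
$W_j(\ell_2^n)\leq Cn^{(j-2)/2}$ for $3\leq j\leq k$.
\end{proposition}

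\begin{proof}
Here $T=1$ and $\|\cdot\|_\pi$ is the trace norm. We take the representations of tensors from their Schmidt expansions. The covariances of $G_\beta$ and $G'_\beta$ are then the moduli of $\beta$ and of its adjoint, so the law of the pair depends continuously on $\beta$.

Put $r=j-2\geq1$. Given a quasi-multilinear $F$, define
$$
H(z_1,\dots,z_r,\beta)=\E F(z_1,\dots,z_r,G_\beta,G'_\beta).
$$
This function is continuous and homogeneous in each variable. It obeys the quasilinear estimate in each $z_i$ with constant $1$, the last variable carrying the trace norm. By Lemma~\ref{lem:trace}, it obeys the estimate in $\beta$ with constant $24$.

Let $x^l=(x_1^l,\dots,x_j^l)$, $l\geq1$, be independent copies of the tuple in (\ref{eq:dual}). Let $g_1,\dots,g_r$ be standard Gaussian vectors in $\R^n$, independent of each other and of the tuples. For a finite set $S$ of indices, let $P_{i,S}$ be the orthogonal projection onto the span of $\{x_i^l:l\in S\}$, and put
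$$
\gamma_l=\prod_{i=1}^r\langle g_i,x_i^l\rangle,\qquad
\beta_S=\frac1{|S|}\sum_{l\in S}\gamma_l\,x_{j-1}^l\otimes x_j^l.
$$
The number
$$
\Lambda_s=\E H(P_{1,S}g_1,\dots,P_{r,S}g_r,\beta_S)
$$
depends only on $s=|S|$. By homogeneity, $\Lambda_1=\E\,\gamma_1^2F(x^1)=\delta$.

We need two moment estimates. Conditioning on the tuples gives
\begin{equation}\label{eq:mom1}
\E\prod_{i=1}^r|P_{i,S}g_i|^2\leq\min(s,n)^r.
\end{equation}
Next, $\E\gamma_l^2=1$, so $\E\|\beta_S\|_\pi^2\leq1$. Conditionally on the $g_i$, the summands of $\beta_S$ are independent, and they are centered by (\ref{eq:dual}). Hence the squared Hilbert--Schmidt norm of $\beta_S$ has mean $1/s$. The trace norm is at most $\sqrt n$ times the Hilbert--Schmidt norm, so
\begin{equation}\label{eq:mom2}
\E\|\beta_S\|_\pi^2\leq\min(1,n/s).
\end{equation}
By continuity and homogeneity, $|H|$ is bounded by a constant, depending on $F$, times the product of the norms of its variables. Thus $\Lambda_s\to0$ as $s\to\infty$.

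Now let $S$ be the disjoint union of two sets $A,A'$ of size $s$. Write $z_i=P_{i,S}g_i$ and
$$
\eta_s=\E\Big(\|\beta_A\|_\pi\prod_i|z_i|\Big)\leq\min(2s,n)^{r/2}\min(1,n/s)^{1/2},
$$
where we used (\ref{eq:mom1}), (\ref{eq:mom2}) and Cauchy--Schwarz. Since $\beta_S=(\beta_A+\beta_{A'})/2$ and the two halves play symmetric roles,
$$
|\Lambda_{2s}-\E H(z_1,\dots,z_r,\beta_A)|\leq24\eta_s.
$$
Split $z_i=P_{i,A}g_i+h_i$. Both summands have norm at most $|z_i|$. Conditionally on the tuples, $h_i$ is symmetric and independent of $P_{i,A}g_i$ and of the other Gaussian vectors. Also, $\beta_A$ depends on $g_i$ only through $P_{i,A}g_i$. So the term with $h_i$ in the $i$-th place has mean zero, and replacing $z_i$ by $P_{i,A}g_i$ changes the expectation by at most $2\eta_s$. Doing this for $i=1,\dots,r$ in turn gives
$$
|\Lambda_{2s}-\Lambda_s|\leq(24+2r)\eta_s.
$$
Finally, add over the powers of two. As $r\geq1$,
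$$
\delta=\Lambda_1\leq C\sum_{2^l\leq n}2^{lr/2}+Cn^{r/2}\sum_{2^l>n}\Big(\frac n{2^l}\Big)^{1/2}\leq Cn^{r/2}.\qedhere
$$
\end{proof}

For $m\geq4$, Lemma~\ref{lem:polar}, the logarithmic bounds on $W_1$ and $W_2$, and Proposition~\ref{prop:hilbert} give $w_m(\ell_2^n)\leq Cn^{(m-3)/2}$. This completes the proof of Theorem~\ref{th:ball}.

\medskip

The order of the worst Whitney constant is now known for every $m$. For $m\geq4$, balls and cubes do better than the worst body by a factor $\sqrt n$, up to logarithms. We have not determined those logarithms, even for the ball.

\begin{question}
Does $w_m(\ell_2^n)$ have order $(n/\log n)^{(m-3)/2}$ for every $m\geq4$?
\end{question}

\end{document}
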